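\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A zero--one law disconnects the thick points of the planar GFF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Aru, Papon and Powell that, almost surely, the $\gamma$-thick points of the planar Gaussian free field (GFF) form a totally disconnected set for every $\gamma\neq0$. The proof combines Kolmogorov's zero--one law with the symmetries of the field and elementary topology. It uses no conformal loop ensemble and no quantitative estimate. It also shows that the theorem remains true when $\log(1/r)$ is replaced, in the definition of thickness, by any function that tends to infinity.
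\end{abstract}

\section{Introduction}

The planar Gaussian free field (GFF) is the basic model of a random height function over a two-dimensional domain. It describes the large-scale fluctuations of domino tilings \cite{Ken01}, its contour lines are SLE$_4$ curves \cite{SS13}, and its exponential is the area measure of Liouville quantum gravity \cite{DS11}. That measure is carried by exceptional points, called thick points, near which the averages of the field blow up. This note concerns the topology of the set of such points.

\subsection{Thick points and statement of the results}

Let $h$ be a Dirichlet GFF in the unit disc $\D$. This is the centred Gaussian random distribution with
\[
 \EE[(h,f)^2]=\iint f(x)G_\D(x,y)f(y)\,dx\,dy,\qquad f\in C_c^\infty(\D),
\]
where $G_\D$ is the Dirichlet Green function of $-\Delta$. For $z\in\D$ and $0<r<1-|z|$, write $h_r(z)$ for the average of $h$ on the circle of centre $z$ and radius $r$. We always use the version of this process that is jointly continuous in $(z,r)$ \cite[Proposition~2.1]{HMP10}. For $\gamma\in\mathbb{R}$, the $\gamma$-thick points are the elements of
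\[
 \T_\gamma(h):=\Big\{z\in\D:\ \lim_{r\to0}\frac{h_r(z)}{\log(1/r)}=\frac{\gamma}{\sqrt{2\pi}}\Big\}.
\]
Mollifiers other than the circle average lead to the same sets, under mild conditions \cite{Amb26}.

Hu, Miller and Peres \cite{HMP10} proved that $\T_\gamma(h)$ almost surely has Hausdorff dimension $2-\gamma^2/2$ when $|\gamma|\le2$, and is empty when $|\gamma|>2$. For $|\gamma|>\sqrt2$ this already forces $\T_\gamma(h)$ to be \emph{totally disconnected}, that is, to have no connected subset with more than one point. Aru, Papon and Powell removed the restriction on $\gamma$.

\begin{theorem}[{\cite[Theorem~1.1]{APP23}}]\label{th_main}
With probability one, the sets $\T_\gamma(h)$, $\gamma\neq0$, are all totally disconnected.
\end{theorem}

Their proof, which is the only one we know of, starts from the coupling of $h$ with a nested CLE$_4$. It shows that the complement of the loops is totally disconnected, by means of the Brownian loop soup, the BK inequality and a branching process. It then compares circle averages with the CLE$_4$ nesting field at all points simultaneously. Some use of the dimension is unavoidable: Ding, Gwynne and Zhuang \cite{DGZ24} found unbounded paths of thick points (in the $\liminf$ sense) for the log-correlated field in high dimensions.

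We give a direct proof, in which the rate $\log(1/r)$ plays no role. Throughout, $\phi:(0,1)\to(0,\infty)$ is a fixed deterministic function with $\phi(r)\to\infty$ as $r\to0$.

\begin{theorem}\label{th_phi}
With probability one, the set
\[
 \T^\phi(h):=\Big\{z\in\D:\ \liminf_{r\to0}\frac{|h_r(z)|}{\phi(r)}>0\Big\}
\]
is totally disconnected.
\end{theorem}

For $\phi(r)=\log(1/r)$, this one set contains $\T_\gamma(h)$ for every $\gamma\ne0$. Theorem~\ref{th_phi} therefore implies Theorem~\ref{th_main}.

\subsection{Outline of the proof and related arguments}

Call a non-empty compact set $C\subset\D$ \emph{high for $h$} if
\[
 \liminf_{r\to0}\ \min_{z\in C}\frac{h_r(z)}{\phi(r)}>0.
\]
We use the same term for any field that has continuous circle averages near $C$. Two properties are immediate, the second because $\phi(r)\to\infty$.
\begin{itemize}
\item[(a)] A set that is high for $h$ is disjoint from any set that is high for $-h$.
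\item[(b)] Adding to the field a function that is continuous near $C$ does not affect whether $C$ is high.
\end{itemize}

A \emph{continuum} is a non-empty compact connected set. By a \emph{chord} of an open disc $B$ we mean a continuum in $\overline B$ that contains at least two points of $\partial B$. Let $\B$ be the countable family of open discs with rational centre, rational radius and closure in $\D$. The probabilistic half of the proof is the following statement.

\begin{proposition}\label{prop_chord}
Let $B\in\B$. Almost surely, no chord of $B$ is high for $h$.
\end{proposition}

The reason is that, by (b), the existence of a high chord between two given short arcs of $\partial B$ is a tail event. If it had probability one, then by symmetry $-h$ would have a high chord between two slightly rotated arcs. The two chords would cross, which (a) forbids.

The other half of the proof is deterministic.

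\begin{proposition}\label{prop_top}
Let $K_1,K_2,\dots$ be compact subsets of $\D$, none of which contains a chord of a disc in $\B$. Then $\bigcup_nK_n$ is totally disconnected.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th_phi} given Propositions~\ref{prop_chord} and~\ref{prop_top}]
For $n\ge1$, let
\[
 K_n(h):=\big\{z:\ |z|\le1-1/n\ \text{ and }\ h_r(z)\ge\phi(r)/n\ \text{ for all }r\in(0,1/n)\big\}.
\]
This set is compact, and every continuum in it is high for $h$. Since $\B$ is countable and $-h$ has the law of $h$, Proposition~\ref{prop_chord} shows that almost surely none of the sets $K_n(h)$, $K_n(-h)$ contains a chord of a disc in $\B$. Their union is then totally disconnected, by Proposition~\ref{prop_top}.

This union contains $\T^\phi(h)$. Indeed, if $z\in\T^\phi(h)$, then the continuous function $r\mapsto h_r(z)$ is non-zero for small $r$, hence of constant sign there. So $z$ lies in $K_n(h)$ or in $K_n(-h)$ for large $n$.
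\end{proof}

The combination of a zero--one law, symmetry and planarity is borrowed from percolation theory, where it is familiar from Zhang's argument for the absence of an infinite cluster at $p=1/2$ on the square lattice \cite[Section~11.3]{Gri99}. The passage from compact sets to their countable unions is the classical sum theorem of dimension theory \cite[Chapter~II]{HW41}, whose short proof we include.

We make no claim on the other results of \cite{APP23}. These concern nested CLE$_\kappa$, its nesting fields, and the singular points of supercritical Liouville quantum gravity metrics. The singular points are described by a $\limsup$, so the sets $K_n(\pm h)$ need not cover them.

Proposition~\ref{prop_chord} is proved in Section~\ref{sec_chord} and Proposition~\ref{prop_top} in Section~\ref{sec_top}. The two sections are independent.

\section{A fixed disc almost surely has no high chord}\label{sec_chord}

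We use two standard facts about the GFF; both can be found in \cite[Section~2]{HMP10}.
\begin{itemize}
\item \emph{Series expansion.} Let $(f_j)_{j\ge1}$ be an orthonormal basis of $H_0^1(\D)$ for the Dirichlet inner product. By Gram--Schmidt, we may take $f_j\in C_c^\infty(\D)$. Then $h=\sum_j\alpha_jf_j$ with i.i.d.\ standard Gaussian coefficients $\alpha_j$, and the corresponding series for each $h_r(z)$ converges in $L^2(\PP)$.
\item \emph{Markov property.} In any open disc $U\subset\D$, the field $h$ is the sum of a Dirichlet GFF in $U$ and a random harmonic function on $U$.
\end{itemize}

Fix $B\in\B$. All rotations below are about the centre of $B$. For closed arcs $I,J\subset\partial B$, set
\[
 E_h(I,J):=\{\text{some continuum in $\overline B$ that meets both $I$ and $J$ is high for $h$}\}.
\]

\begin{lemma}\label{lem_01}
The set $E_h(I,J)$ is an event of probability $0$ or $1$. For every rotation $\rho$, the event $E_{-h}(\rho I,\rho J)$ has the same probability.
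\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop_chord} given Lemma~\ref{lem_01}]
Call a pair $(I,J)$ \emph{good} if, for some rotation $\rho$, the arcs $I,\rho I,J,\rho J$ are pairwise disjoint and lie on $\partial B$ in this cyclic order.

For such a pair, any continuum in $\overline B$ from $I$ to $J$ meets any continuum in $\overline B$ from $\rho I$ to $\rho J$. For paths, this is a standard consequence of the Jordan curve theorem. The general case follows, because two disjoint continua have disjoint $\varepsilon$-neighbourhoods in $\overline B$ for small $\varepsilon$, and these neighbourhoods are connected and relatively open, hence path-connected.

By (a), the events $E_h(I,J)$ and $E_{-h}(\rho I,\rho J)$ are therefore disjoint. They cannot both have probability one, so Lemma~\ref{lem_01} gives
\[
 \PP(E_h(I,J))=0\qquad\text{for every good pair }(I,J).
\]

Now let $a\neq b$ be points of $\partial B$. For a small non-trivial rotation $\rho$, the points $a,\rho a,b,\rho b$ are distinct and in cyclic order. Hence all sufficiently short arcs $I\ni a$ and $J\ni b$ form a good pair. So if $B$ has a high chord, then $E_h(I,J)$ occurs for some good pair of arcs with endpoints at rational angles. There are only countably many such pairs, and the proposition follows.
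\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_01}]
\emph{Measurability.} View the circle average process as a random element of the space of continuous functions $X$ on $\overline B\times(0,r_0]$, for a small fixed $r_0$, with the topology of locally uniform convergence. For $n>1/r_0$, let $\mathcal E_n$ be the set of those $X$ for which some continuum $C\subset\overline B$ meeting $I$ and $J$ satisfies
\[
 X(z,r)\ge\phi(r)/n\qquad\text{for all }z\in C\text{ and }r<1/n.
\]
This set is closed, because every sequence of continua in $\overline B$ has a subsequence that converges to a continuum in the Hausdorff metric \cite[Chapter~IV]{Nad92}. Thus $E_h(I,J)$ is the event that the circle average process belongs to the Borel set $\bigcup_n\mathcal E_n$.

\smallskip
\emph{Zero--one law.} Let $h^N:=h-\sum_{j\le N}\alpha_jf_j$. By (b), we have $E_h(I,J)=E_{h^N}(I,J)$. The circle average process of $h^N$ is continuous, and each of its values is almost surely a function of $(\alpha_j)_{j>N}$. So for every $N$, the event $E_h(I,J)$ belongs to $\sigma(\alpha_j:j>N)$ up to a null set. By Kolmogorov's zero--one law, its probability is $0$ or $1$.

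\smallskip
\emph{Symmetry.} Let $U$ be an open disc concentric with $B$ such that $\overline B\subset U\subset\D$, and let $g$ be the Dirichlet GFF in $U$ given by the Markov property. The difference $h-g$ is continuous in $U$, and the law of $g$ is invariant under rotations and under $g\mapsto-g$. Using (b) for the first and last equalities, we obtain
\[
 \PP(E_h(I,J))=\PP(E_g(I,J))=\PP(E_{-g}(\rho I,\rho J))=\PP(E_{-h}(\rho I,\rho J)).\qedhere
\]
\end{proof}

\section{A countable union of compact sets without chords is totally disconnected}\label{sec_top}

We need one textbook fact, the cut wire theorem \cite[Theorem~5.2]{Nad92}: if $A_1,A_2$ are closed subsets of a compact metric space $X$ and no continuum in $X$ meets both, then $X$ is the union of two disjoint compact sets $X_1\supset A_1$ and $X_2\supset A_2$. We use it twice, in the following form.

\begin{lemma}\label{lem_cut}
Let $F,G,X$ be compact subsets of the plane with $F\cap G=\emptyset$. If no continuum in $X$ meets both $F$ and $G$, then $F\cup G\cup X$ is the union of two disjoint compact sets $F'\supset F$ and $G'\supset G$.
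\end{lemma}

\begin{proof}
Apply the cut wire theorem with $A_1=F\cap X$ and $A_2=G\cap X$, and set $F'=F\cup X_1$ and $G'=G\cup X_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_top}]
\emph{Step 1: every continuum $C\subset K_n$ is a single point.} We first claim that $C\setminus B$ is connected or empty for every $B\in\B$. Suppose instead that it is the union of two disjoint non-empty compact sets $F$ and $G$, and let $X=C\cap\overline B$. A continuum in $X$ that met both $F$ and $G$ would meet them at two distinct points of $\partial B$, and so would be a chord. There is no such continuum, so Lemma~\ref{lem_cut} shows that $C=F\cup G\cup X$ is disconnected. This contradiction proves the claim.

Suppose now that $C$ contains two points $a\ne b$, and let $L$ be their perpendicular bisector. Cover the compact set $C\cap L$ by finitely many discs of $\B$ that contain neither $a$ nor $b$, and remove these discs from $C$ one at a time. By the claim, what remains after each removal is again a continuum in $K_n$. The last of these continua contains $a$ and $b$ but avoids $L$, which is impossible.

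\smallskip
\emph{Step 2: passing to the union.} Let $a\neq b$ be points of $\bigcup_nK_n$, and set $F_0=\{a\}$ and $G_0=\{b\}$. Suppose that disjoint compact sets $F_{n-1}$ and $G_{n-1}$ have been constructed. By Step~1, Lemma~\ref{lem_cut} applies to them with $X=K_n$. It gives disjoint compact sets $F'\supset F_{n-1}$ and $G'\supset G_{n-1}$ that together cover $K_n$. Let $F_n$ and $G_n$ be disjoint compact neighbourhoods of $F'$ and $G'$ in the plane.

Each $F_{n-1}$ lies in the interior of $F_n$, and each $G_{n-1}$ in the interior of $G_n$. Hence $\bigcup_nF_n$ and $\bigcup_nG_n$ are disjoint open sets. They cover $\bigcup_nK_n$ and contain $a$ and $b$ respectively. Therefore no connected subset of $\bigcup_nK_n$ contains both $a$ and $b$.
\end{proof}

This completes the proof of Theorem~\ref{th_phi}, and with it that of Theorem~\ref{th_main}.

\begin{thebibliography}{HMP10}

\bibitem[Amb26]{Amb26}
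K.~Ambrose.
Thick points of log-correlated Gaussian fields do not depend on the mollifier.
arXiv:2609.08132, 2026.

\bibitem[APP23]{APP23}
J.~Aru, L.~Papon and E.~Powell.
Thick points of the planar GFF are totally disconnected for all $\gamma\neq0$.
\emph{Electron. J. Probab.}, 28:1--24, 2023. arXiv:2209.04247.

\bibitem[DGZ24]{DGZ24}
J.~Ding, E.~Gwynne and Z.~Zhuang.
Percolation of thick points of the log-correlated Gaussian field in high dimensions.
arXiv:2410.22075, 2024.

\bibitem[DS11]{DS11}
B.~Duplantier and S.~Sheffield.
Liouville quantum gravity and KPZ.
\emph{Invent. Math.}, 185:333--393, 2011.

\bibitem[Gri99]{Gri99}
G.~Grimmett.
\emph{Percolation}. Second edition, Springer, 1999.

\bibitem[HMP10]{HMP10}
X.~Hu, J.~Miller and Y.~Peres.
Thick points of the Gaussian free field.
\emph{Ann. Probab.}, 38(2):896--926, 2010.

\bibitem[HW41]{HW41}
W.~Hurewicz and H.~Wallman.
\emph{Dimension Theory}. Princeton University Press, 1941.

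\bibitem[Ken01]{Ken01}
R.~Kenyon.
Dominos and the Gaussian free field.
\emph{Ann. Probab.}, 29(3):1128--1137, 2001.

\bibitem[Nad92]{Nad92}
S.~B. Nadler, Jr.
\emph{Continuum Theory: An Introduction}. Marcel Dekker, 1992.

\bibitem[SS13]{SS13}
O.~Schramm and S.~Sheffield.
A contour line of the continuum Gaussian free field.
\emph{Probab. Theory Related Fields}, 157:47--80, 2013.

\end{thebibliography}

\end{document}
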